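\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb{R}}
\def\set#1{\left\{\, #1 \,\right\}}
\def\abs#1{\left| #1 \right|}
\def\norm#1{\left\| #1 \right\|}
\def\inner#1#2{\langle #1,#2\rangle}
\def\qed{\hfill$\square$}

\begin{document}

\title{Translation invariance of weak KAM solutions\\
of the $N$-body problem by concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of Maderna's theorem that the weak
KAM solutions of the Newtonian $N$-body problem are invariant under
translations. The parallelogram law shows that a solution is midpoint
concave along each line of translations, and one explicit curve shows
that it cannot decrease linearly there. Only the definition of the
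Lax-Oleinik semigroup is used. Since collision avoidance plays no role,
the proof also covers the collinear problem, which the original theorem
excluded.
\end{abstract}

\section{Introduction and results}

\subsection{Preliminaries}

Consider $N\geq 2$ bodies with masses $m_1,\dots,m_N>0$ in a Euclidean
space $E$ of dimension at least one. The space $E^N$ of configurations
$x=(r_1,\dots,r_N)$ carries the mass inner product, written $x\cdot y$,
whose norm is given by $\abs{x}^2=\sum_i m_i\norm{r_i}^2$. The
Newtonian potential is
\[U(x)=\sum_{i<j}\frac{m_im_j}{\norm{r_i-r_j}}\;\in(0,+\infty].\]
All curves in this paper are absolutely continuous, and they are allowed
to have collisions. The action of $\gamma:[0,t]\to E^N$ is
\[A(\gamma)=\int_0^t\Big(\tfrac12\abs{\dot\gamma(s)}^2
+U(\gamma(s))\Big)\,ds\;\in(0,+\infty].\]

To translate a configuration is to add to it an element of the diagonal
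\[\Delta=\set{(r,\dots,r)\mid r\in E},\]
and we have $U(x+d)=U(x)$ for all $d\in\Delta$. With $M=\sum_i m_i$, the
center of mass of $x$ is $G(x)=M^{-1}\sum_i m_ir_i$. The orthogonal
projection of $x$ on $\Delta$ is $(G(x),\dots,G(x))$.

\subsection{The Hamilton-Jacobi equation and weak KAM solutions}

The stationary Hamilton-Jacobi equation of the problem at the energy
level $c$ is
\begin{equation}\label{HJ}
\tfrac12\abs{d_xu}^2-U(x)=c,
\end{equation}
with the dual norm on covectors. Its critical level is $c=0$. The
associated Lax-Oleinik semigroup is given, for $t>0$, by
\begin{equation}\label{LO}
T_tu(x)=\inf\set{u(\gamma(0))+A(\gamma)\mid
\gamma:[0,t]\to E^N,\;\gamma(t)=x}.
\end{equation}
A \textsl{weak KAM solution} is a function $u:E^N\to\R$ such that
$T_tu=u$ for every $t>0$.

Maderna proved in \cite{Mad1} that such functions exist and are viscosity
solutions of (\ref{HJ}) for $c=0$. He also exhibited solutions that are
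not invariant under rotations. In \cite{Mad2} he showed that, when
$\dim E\geq 2$, all of them are invariant under translations. This
result allows one to work with centered configurations only, as is done
in \cite{Mad3}. We prove it here in every dimension.

\begin{theorem}\label{thm}
Let $\dim E\geq 1$, and let $u:E^N\to\R$ be a weak KAM solution of the
Newtonian $N$-body problem. Then
\[u(x+d)=u(x)\qquad\text{for all } x\in E^N \text{ and } d\in\Delta.\]
\end{theorem}

The proof in \cite{Mad2} has two parts. The first shows that a free time
minimizer defined on a half-line has a fixed center of mass. It uses
Marchal's theorem on the absence of collisions \cite{Chen,FerTer}, which
requires $\dim E\geq2$, and the H\"older estimate of \cite{Mad1} for the
minimal action. The second part passes from curves to $u$. It uses the
existence of calibrated curves, their relation with $d_xu$, the local
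Lipschitz regularity of $u$, and the theorems of Rademacher and Fubini.
Percino-Figueroa \cite{Per} later adapted this second part to other
symmetry groups. We know of no other earlier proof of the theorem.

Our argument needs none of these results, and does not even use the
continuity of $u$. It consists of the two inequalities
\[u(x+d)+u(x-d)\leq 2u(x),\qquad
u(x+nd)\geq u(x)-C\sqrt{n}\]
(lemmas \ref{concave} and \ref{sublinear}). By the first, if $u$
decreases from $x$ to $x+d$, then it goes on decreasing at least linearly
along the points $x+nd$. The second forbids this.

Both inequalities have antecedents. The computation behind the first is
the classical semiconcavity estimate for the Hopf-Lax formula
\cite[\S3.3]{Evans}. Letting the time tend to infinity in it is analogous
to the proof that Busemann functions are convex in nonnegative curvature
\cite{CheGro}. The second is a special case of the H\"older estimate of
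\cite{Mad1}, which is also played against a linear term in \cite{Mad2}.
We prove this case directly. The idea of passing through a widely spaced
collinear configuration is taken from \cite{Mad1}, but by ordering the
bodies first we avoid the reparametrization lemma and the cluster
decomposition used there. What we add is the observation that the
semiconcavity estimate holds along $\Delta$ in spite of the singularities
of $U$, and that it replaces the whole study of minimizers.

The facts about calibrated curves and supercritical levels obtained in
\cite{Mad2} follow from the theorem, in the form below and again in every
dimension.

\begin{corollary}\label{coro}
Let $u$ be a weak KAM solution.
\begin{enumerate}
\item[(i)] The center of mass is constant along every curve calibrated
for $u$.
\item[(ii)] For $d\in\Delta$, the function $w(x)=u(x)+x\cdot d$ satisfies
$T_tw=w-ct$ for all $t>0$, where $c=\frac12\abs{d}^2$.
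\end{enumerate}
\end{corollary}

The identity in (ii) is the Lax-Oleinik form of (\ref{HJ}) at the level
$c$, so the theorem fails at every level $c>0$. On the other hand, the
theorem and its proof extend to the homogeneous potentials of degree
$-2\kappa$ with $0<\kappa<1$. The necessary change of exponents is given
after the proof.

\section{Proofs}

\subsection{Domination and calibrated curves}

By (\ref{LO}), a weak KAM solution $u$ is \textsl{dominated}, that is,
\begin{equation}\label{dom}
u(\gamma(t))\leq u(\gamma(0))+A(\gamma)
\qquad\text{for every curve }\gamma:[0,t]\to E^N.
\end{equation}
Thus the domination required in the definition of \cite{Mad2} is
automatic. A curve is \textsl{calibrated} for $u$ if (\ref{dom}) is an
equality on each of its compact segments.

One also meets the opposite time convention, in which $u$ is dominated
and every configuration is the starting point of a calibrated curve
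defined on $[0,+\infty)$. Reversing time preserves the action, so in that
case $T_t(-u)=-u$ for all $t>0$. Theorem \ref{thm} therefore covers both
conventions.

\subsection{Proof of theorem \ref{thm}}

Let $u$ be a weak KAM solution.

\begin{lemma}\label{concave}
For all $x\in E^N$ and $d\in\Delta$ we have $u(x+d)+u(x-d)\leq 2u(x)$.
\end{lemma}

\textsl{Proof.}
Let $\gamma:[0,t]\to E^N$ be any curve ending at $x$, and put
\[\gamma_\pm(s)=\gamma(s)\pm\frac{s}{t}\,d.\]
These two curves start at $\gamma(0)$ and end at $x\pm d$. Since
$U(\gamma_\pm(s))=U(\gamma(s))$ for all $s$, the parallelogram law gives
$A(\gamma_+)+A(\gamma_-)=2A(\gamma)+\abs{d}^2/t$. Adding the inequalities
(\ref{dom}) for $\gamma_+$ and $\gamma_-$, we get
\[u(x+d)+u(x-d)\leq
2\big(u(\gamma(0))+A(\gamma)\big)+\frac{\abs{d}^2}{t}.\]
The infimum of the right hand side over $\gamma$ is
$2\,T_tu(x)+\abs{d}^2/t=2u(x)+\abs{d}^2/t$. Now let $t\to+\infty$.
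\qed

\begin{lemma}\label{sublinear}
For all $x\in E^N$ and $d\in\Delta$ there is a constant $C$ such that
$u(x+nd)\geq u(x)-C\sqrt n$ for every integer $n\geq1$.
\end{lemma}

\textsl{Proof.}
We go from $x+nd$ to $x$ while keeping the bodies spread apart. Write
$x=(r_1,\dots,r_N)$, choose a unit vector $e\in E$, and number the bodies
so that $\inner{r_1}{e}\leq\dots\leq\inner{r_N}{e}$. Let
$a=(e,2e,\dots,Ne)$. For $\lambda>0$ and $i<j$, taking the component
along $e$ shows that $\norm{r_j-r_i+\lambda(j-i)e}\geq\lambda(j-i)$.
Hence
\[U(x+\lambda a)\leq U(a)/\lambda.\]

Put $\rho(s)=(s(1-s))^{2/3}$ and $t=n^{3/2}$, and define
$\gamma:[0,t]\to E^N$ by
\[\gamma(ts)=x+n\rho(s)\,a+n(1-s)\,d,\qquad 0\leq s\leq1.\]
This curve goes from $x+nd$ to $x$. Since $n^2/t=t/n=\sqrt n$, we have
\[A(\gamma)\leq
\frac{n^2}{2t}\int_0^1\abs{\dot\rho(s)\,a-d}^2ds
+\frac{t}{n}\int_0^1\frac{U(a)}{\rho(s)}\,ds=C\sqrt n,\]
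with $C$ independent of $n$. The constant is finite because
$\dot\rho^2\leq 1/\rho=(s(1-s))^{-2/3}$, which is integrable on $(0,1)$.
We conclude by (\ref{dom}).
\qed

\medskip
\textsl{Proof of theorem \ref{thm}.}
Fix $x\in E^N$ and $d\in\Delta$. By lemma \ref{concave}, the increments
of the sequence $u(x+nd)$, $n\geq0$, are nonincreasing. So the first
increment is at least the average of the first $n$, and lemma
\ref{sublinear} gives
\[u(x+d)-u(x)\;\geq\;\frac{u(x+nd)-u(x)}{n}\;\geq\;-\frac{C}{\sqrt n}.\]
Letting $n\to\infty$ we obtain $u(x+d)\geq u(x)$. The same inequality for
the pair $(x+d,-d)$ reads $u(x)\geq u(x+d)$.
\qed

\medskip
For the potential $\sum_{i<j}m_im_j\norm{r_i-r_j}^{-2\kappa}$ with
$0<\kappa<1$, lemma \ref{concave} is unchanged. In lemma \ref{sublinear}
take $\rho(s)=(s(1-s))^{1/(1+\kappa)}$ and $t=n^{1+\kappa}$. Then
$\dot\rho^2\leq\rho^{-2\kappa}$, which is integrable, and the bound on
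the action becomes $Cn^{1-\kappa}$. This is still $o(n)$, so the
conclusion is the same.

\subsection{The center of mass and the supercritical equations}

\textsl{Proof of corollary \ref{coro}.}
(i) Let $\gamma:[0,t]\to E^N$ be calibrated, and write $\gamma=\sigma+g$,
where $g$ is the orthogonal projection of $\gamma$ on $\Delta$. By
theorem \ref{thm} and (\ref{dom}),
\[A(\sigma)+\frac12\int_0^t\abs{\dot g}^2ds=A(\gamma)
=u(\sigma(t))-u(\sigma(0))\leq A(\sigma).\]
All these quantities are finite, so $g$ is constant.

(ii) Fix $x$ and $t$, and set $\tilde\gamma(s)=\gamma(s)+(t-s)d$. The map
$\gamma\mapsto\tilde\gamma$ is a bijection of the set of curves defined
on $[0,t]$ and ending at $x$. Expanding the kinetic term gives
\[A(\tilde\gamma)=A(\gamma)-(x-\gamma(0))\cdot d+ct,\]
and theorem \ref{thm} gives $u(\tilde\gamma(0))=u(\gamma(0))$. Therefore
\[u(\tilde\gamma(0))+A(\tilde\gamma)
=w(\gamma(0))+A(\gamma)-x\cdot d+ct.\]
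Taking the infimum over $\gamma$ we find $u(x)=T_tw(x)-x\cdot d+ct$,
which is the claim.
\qed

\end{document}
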